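\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\gw}{\mathsf{w}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Rates for Tuning-Free Sparse Regression with\\ Corrupted Responses and Heavy-Tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparse linear regression with a sub-Gaussian design when an adversary replaces $o$ of the $n$ responses and the noise has $\tau$ finite moments. We find the minimax rate, logarithmic factors included, for every $\tau>1$ and in three settings. If the noise is only uncorrelated with the design, the outliers contribute $(o/n)^{2-2/\tau}\log(n/o)$ to the squared error. If it is independent of the design and the model has an intercept, they contribute $(o/n)^{2-2/\tau}$. Both rates are attained in polynomial time without knowledge of the sparsity, the noise level, the number of outliers or the confidence level. This closes the gap between the upper and lower bounds of Minsker, Ndaoud and Wang. For independent noise and a centered design the contribution is $(o/n)^2$ whatever the tails, and a single convex program attains it up to a factor $\log(n/o)$. The main tool is an inequality for multiplier processes whose multipliers depend on the design.
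\end{abstract}

\tableofcontents

\section{Introduction}

A method for contaminated data is hard to use if it must be told how many observations are corrupted or how large the noise is. This paper determines what can be achieved in sparse regression without such information. We observe
\begin{equation}\label{model}
y_i=X_i^T\beta^*+\sqrt n\,\theta_i^*+\sigma\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the pairs $(X_i,\xi_i)\in\R^p\times\R$ are i.i.d., $X_i$ is sub-Gaussian with $\Sigma=\E X_iX_i^T$, and $\beta^*$ has at most $s\ge1$ non-zero coordinates. The vector $\theta^*$ has at most $o$ non-zero coordinates and is chosen by an adversary who sees everything.

Minsker, Ndaoud and Wang \cite{MNW} took the noise to be independent of a centered design, with $\tau\geq2$ finite moments. Their robust Square-Root Slope does not use $s$, $o$ or $\sigma$. For well-conditioned $\Sigma$ it satisfies, with probability at least $1-\delta$,
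\begin{equation}\label{eq:MNW}
\|\wh\beta-\beta^*\|_\Sigma^2\lesssim\sigma^2\left(r_0+\Big(\frac on\Big)^{2-2/\tau}\log\Big(\frac no\Big)\Big(1+\Big(\frac{o}{\log(1/\delta)}\Big)^{2/\tau}\Big)\right),
\end{equation}
where $r_0=(s\log(ep/s)+\log(1/\delta))/n$. They also gave a lower bound of order $(o/n)^{2-2/\tau}$, which applies when the model has an intercept. For fixed $\delta$ the two contamination terms differ by a factor $o^{2/\tau}\log(n/o)$, and $\delta$ is an input of the estimator. Sasai and Fujisawa \cite{SF25} reached the lower bound when $o$ is known. For unknown $o$, their bound in the model with an intercept is $(o/n)^{2-4/\tau}$.

We close this gap and remove the independence assumption. The answer depends on how the noise is related to the design. For $2<\tau<\infty$ the minimax squared error is as follows.
\begin{enumerate}
\item[(a)] If we only assume $\E\,\xi_iX_i=0$, so that $X_i^T\beta^*$ need not be the regression function, it is of order
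\[
\sigma^2\Big(r_0+\Big(\frac on\Big)^{2-2/\tau}\log\frac no\Big).
\]
Thus the last factor of \eqref{eq:MNW} can be deleted in a much larger model, and in that model the logarithm is necessary.
\item[(b)] If the noise is independent of the design and there is an intercept, it is of order
\[
\sigma^2\Big(r_0+\Big(\frac on\Big)^{2-2/\tau}\Big).
\]
\item[(c)] If the noise is independent of a centered design, as in \eqref{eq:MNW}, it is of order
\[
\sigma^2\Big(r_0+\Big(\frac on\Big)^{2}\Big).
\]
Here no moments are needed, and $\sigma$ can be replaced by a quantile of the noise.
\end{enumerate}
All three rates are attained by estimators that do not use $s$, $o$, $\sigma$ or $\delta$. In (a) and (b) they run in polynomial time. In (c) the optimal estimator uses exhaustive search, while the convex program of \cite{MNW} with different weights attains $\sigma^2(r_0+(o/n)^2\log(n/o))$. The theorems below also give the exact rates for $1<\tau\le2$ and for sub-Gaussian noise.

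\subsection{Structure of the paper.}

Section \ref{sec:main} defines the estimators, states the upper and lower bounds and outlines the arguments. Section \ref{sec:disc} relates them to earlier work. Appendix \ref{app:tech} contains the probabilistic tools, and Appendix \ref{app:main} proves the error bounds.

\subsection{Notation.}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the parameters $K,a,\tau$ of Assumptions \ref{ass:design} and \ref{ass:noise}. They may change from line to line. We write $[t]_T=(-T)\vee(t\wedge T)$, and $H_T(t)=\int_0^t[r]_T\,dr$ is Huber's loss. For a vector $u$, $\|u\|_0$ is the size of its support, $|u|_{(j)}$ is its $j$-th largest absolute coordinate, $\|u\|_\Sigma^2=u^T\Sigma u$, and
\[
\|u\|_\lambda=\sum_{j=1}^p\lambda_j|u|_{(j)},\qquad\lambda_j=\sqrt{\log(ep/j)/n},
\]
is the Slope norm. The Gaussian width of a set is $\gw(\mathcal T)=\E\sup_{t\in\mathcal T}\langle G,t\rangle$, with $G$ standard normal. For a random variable, $\|\xi\|_{\psi_2}=\inf\{t>0:\E e^{\xi^2/t^2}\le e\}$. We put $\|\xi\|_{(\tau)}=(\E|\xi|^\tau)^{1/\tau}$ for $\tau<\infty$ and $\|\xi\|_{(\infty)}=\|\xi\|_{\psi_2}$. Finally, $X$ is the matrix with rows $X_i^T$, $Y=(y_1,\ldots,y_n)^T$, and $O$ is the support of $\theta^*$.

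\section{Main results.}\label{sec:main}

\begin{assumption}\label{ass:design}
$\Sigma_{jj}\le1$ for all $j$, and $\|X_1^Tu\|_{\psi_2}\le K\|u\|_\Sigma$ for all $u$. Moreover, $\|u\|_\Sigma^2\ge\kappa(s)\|u\|_2^2$ whenever $\|u\|_\lambda\le4(\sum_{j\le s}\lambda_j^2)^{1/2}\|u\|_2$, where $\kappa(s)>0$.
\end{assumption}

\begin{assumption}\label{ass:noise}
For some $\tau\in(1,\infty]$ and $a\geq 1$, $\|\xi_1\|_{(\tau)}\le1$ and $\E|\xi_1|\ge1/a$.
\end{assumption}

After a rescaling of $\sigma$, both assumptions follow from those of \cite{MNW}, with numerical constants $K$ and $a$. We consider three models.
\begin{itemize}
\item[(U)] \emph{Uncorrelated noise:} \eqref{model} holds and $\E\,\xi_1X_1=0$.
\item[(I)] \emph{Intercept:} an unknown constant $m^*$ is added to the right side of \eqref{model}, $\xi_1$ is independent of $X_1$, and both are centered.
\item[(C)] \emph{Centered design:} \eqref{model} holds, $\xi_1$ is independent of $X_1$, and $\E X_1=0$.
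\end{itemize}
Throughout, $0<\delta\le1/8$ and
\[
d=\frac{s\log(ep/s)}{\kappa(s)\,n},\qquad\eps=\frac{o+\log(1/\delta)}n .
\]
For a level $\pi\in(0,1]$, let $L(\pi)=\sqrt{\log(e/\pi)}$. Let $q(\pi)=\pi^{-1/\tau}$ if $\tau<\infty$ and $q(\pi)=L(\pi)$ if $\tau=\infty$. Set
\[
h(\pi)=\pi q(\pi),\qquad\omega(\pi)=h(\pi)L(\pi),\qquad v(\pi)=1\vee\big(\sqrt\pi\,q(\pi)\big).
\]
For finite $\tau$ this gives $h^2(\pi)=\pi^{2-2/\tau}$ and $\omega^2(\pi)=\pi^{2-2/\tau}\log(e/\pi)$.

We now define the estimators. The large constants $A,B$ and the small constants $c_1,\pi_1,\alpha$ are fixed in the proofs, separately for each estimator. They depend at most on $K,a,\tau$.

\medskip\noindent\emph{Model (U).} We first estimate the scale. Let
\[
\wt\beta\in\argmin_\beta\Big\{\frac1n\|Y-X\beta\|_1+A\|\beta\|_\lambda\Big\},
\]
and let $\wh\sigma$ be the number $c_1^{-1}|Y-X\wt\beta|_{(\lceil c_1n\rceil)}$ rounded up to an integer power of $2$. If that number is zero, set $\wh\sigma=1$. For each $\pi$ in the grid $\Pi=\{2^{-k}\pi_1:0\le k\le\log_2n\}$, compute
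\begin{equation}\label{eq:huber}
\wh\beta_\pi\in\argmin_\beta\Big\{\frac1n\sum_{i=1}^nH_{\wh\sigma q(\pi)}(y_i-X_i^T\beta)+A\wh\sigma v(\pi)\|\beta\|_\lambda\Big\}.
\end{equation}
Let $N(u)=\|Xu\|_2/\sqrt n+\|u\|_\lambda$. The estimator $\wh\beta_{\rm U}$ is $\wh\beta_\pi$ for the smallest $\pi\in\Pi$ such that
\begin{equation}\label{eq:lepski}
N(\wh\beta_\pi-\wh\beta_{\pi'})\le B\wh\sigma\,\omega(\pi')\quad\text{for all }\pi'\in\Pi,\ \pi'\ge\pi .
\end{equation}

\medskip\noindent\emph{Model (C).} The convex estimator is
\begin{equation}\label{eq:sqrt}
(\wh\beta_{\rm C},\wh\theta)\in\argmin_{\beta,\theta}\Big\{\sqrt{\frac\alpha n}\,\|Y-X\beta-\sqrt n\,\theta\|_2+\frac{\|\theta\|_1}{\sqrt n}+A\|\beta\|_\lambda\Big\}.
\end{equation}
Up to normalization, this is the criterion of \cite{MNW} with all weights on $\theta$ equal to $C/\sqrt n$. To define the exhaustive estimator, let $\phi(k)=\sqrt{k\log(ep/k)/n}$ with $\phi(0)=0$, and let $\mathrm{Cov}_n$ denote the empirical covariance over $i$. Set
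\begin{align*}
D(\beta)&=\max_{u\ne0,\,t\in\R}\Big\{\mathrm{Cov}_n\big(\ind\{X_i^Tu>0\},\ind\{y_i-X_i^T\beta\le t\}\big)-B\phi(\|u\|_0)\Big\},\\
\check\beta&\in\argmin_\beta\big\{D(\beta)+2B\phi(\|\beta\|_0)\big\}.
\end{align*}
Both extrema are attained, since the expressions take finitely many values.

\medskip\noindent\emph{Model (I).} Compute $\wh\beta_{\rm C}$ and $\wh\sigma$ from the differences $(X_{2i}-X_{2i-1},\,y_{2i}-y_{2i-1})/\sqrt2$, $i\le n/2$, and call the former $\wh\beta_{\rm I}$. Let $M_k(r)$ be the mean of the coordinates of $r\in\R^n$ after the $k$ largest and the $k$ smallest are removed. With $r=Y-X\wh\beta_{\rm I}$, set $\wh m=M_k(r)$ for the smallest $k\ge1$ such that
\begin{equation}\label{eq:lepski2}
|M_k(r)-M_{k'}(r)|\le B\wh\sigma\,h(k'/n)\quad\text{for all }k\le k'\le n/4 .
\end{equation}

\subsection{Upper error bounds.}

\begin{theorem}\label{thm:U}
Consider model (U) under Assumptions \ref{ass:design} and \ref{ass:noise}, and let $\nu=\tau\wedge2$. If $d+\eps\le c$, then with probability at least $1-\delta$,
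\begin{equation}\label{eq:U}
\|\wh\beta_{\rm U}-\beta^*\|_\Sigma^2\le C\sigma^2\Big(d^{\,2-2/\nu}\log^{2/\nu-1}(1/d)+\omega^2(\eps)+\frac{\log(1/\delta)}n\Big).
\end{equation}
\end{theorem}

For $\tau\ge2$ the first term is $d$. For $\tau>2$ one may replace $\eps$ by $o/n$, which gives (a). For sub-Gaussian noise the contamination term is $(o/n)^2\log^2(n/o)$. At $\tau=2$ the term in the sparsity has no extra logarithm, although the assumptions do not bound the variances of the coordinates of $\xi_1X_1$.

\begin{theorem}\label{thm:I}
Consider model (I) under Assumptions \ref{ass:design} and \ref{ass:noise}. If $d+\eps\le c$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:I}
|\wh m-m^*|^2+\|\wh\beta_{\rm I}-\beta^*\|_\Sigma^2\le C\sigma^2\Big(d+h^2(\eps)+\frac{\log(1/\delta)}n\Big).
\end{equation}
\end{theorem}

For $\tau\ge2$ one may again replace $\eps$ by $o/n$. The contamination term is then $(o/n)^{2-2/\tau}$, or $(o/n)^2\log(n/o)$ for $\tau=\infty$. These are the two lower bounds of \cite[Theorem 2.3]{MNW}.

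\begin{theorem}\label{thm:C}
Consider model (C) under Assumption \ref{ass:design}, with an arbitrary noise distribution. Let $\sigma_0>0$ satisfy $\Pr(\sigma|\xi_1|>\sigma_0)\le\alpha/8$. If $d+\eps\le c$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:C1}
\|\wh\beta_{\rm C}-\beta^*\|_\Sigma^2\le C\sigma_0^2\Big(d+\Big(\frac on\Big)^2\log\frac no+\frac{\log(1/\delta)}n\Big),
\end{equation}
the middle term being $0$ for $o=0$. If $\phi^2(s)+\eps\le c$, then with the same probability, and with no condition on $\kappa(s)$,
\begin{equation}\label{eq:C2}
\|\check\beta-\beta^*\|_\Sigma^2\le C\sigma_0^2\Big(\frac{s\log(ep/s)}n+\Big(\frac on\Big)^2+\frac{\log(1/\delta)}n\Big).
\end{equation}
All constants, including those in the two estimators, depend only on $K$.
\end{theorem}

If $\E|\xi_1|\le1$ we can take $\sigma_0=8\sigma/\alpha$. Hence \eqref{eq:C1} improves \eqref{eq:MNW} for all $\tau$ and $\delta$ at once, and it needs no small-ball condition on the noise.

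\subsection{Lower error bounds.}

\begin{theorem}\label{thm:lower}
Let $X_1\sim N(0,I_p)$, $\kappa(s)=1$, $\tau\in(1,\infty]$ and $d+\eps\le c$, and let $a\ge a_0$ for a suitable $a_0=a_0(\tau)$. Fix one of the three models and any estimator, possibly depending on $s,o,\sigma,\delta$. There is an instance of that model satisfying Assumption \ref{ass:noise} in which, with probability greater than $\delta$, the squared error is at least the right side of \eqref{eq:U}, \eqref{eq:I} or \eqref{eq:C2} respectively, with $C$ replaced by $c$ and $\sigma_0$ by $\sigma$.
\end{theorem}

\begin{remark}\label{rem:adapt}
In models (U) and (I), the knowledge of $\tau$ and the condition $\E|\xi_1|\ge1/a$ are both needed. Fix $s$, $p$, $\delta=1/8$ and a small ratio $o/n$, and let $n$ be large. An estimator that satisfies \eqref{eq:U} on uncorrupted data has squared error at least $c\sigma^2\omega^2(o/n)$, with probability at least $3/8$, on an instance with independent Gaussian noise and $o$ outliers. So it cannot also be optimal for a larger $\tau$. If it satisfies \eqref{eq:U} on uncorrupted data with no lower bound on $\E|\xi_1|$, this error can be made arbitrarily large. The same holds in model (I), with $h$ in place of $\omega$.
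\end{remark}

\subsection{Main ideas of the proofs.}

We work with the scores of the estimators and never bound the error in $\theta^*$. Clipping at $\sigma q(\pi)$ creates a bias of order $\sigma\omega(\pi)$. As long as $o\le\pi n$, the outliers have an effect of the same order. Hence every sufficiently large level $\pi$ gives an error $C\sigma\omega(\pi)$. This radius involves none of $s,o,\delta$, so the rule \eqref{eq:lepski} adapts to all three together. In model (C) clipping creates no bias, and one can clip at a constant multiple of the noise level.

The delicate step is to control the clipped noise when it depends on the design. For $\tau\le2$, its $L_{2+\gamma}$ norm can be much larger than its $L_2$ norm, and the sharp rate allows only the latter to multiply the Gaussian width. The following inequality confines the cost of dependence to a dimension-free term.

\begin{theorem}\label{thm:mult}
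Let $(W_i,Z_i)\in\R\times\R^p$ be i.i.d., with $\E W_1^2\le v^2$ for some $v>0$ and $\|Z_1^Tt\|_{\psi_2}\le K\|t\|_2$ for all $t$. The dependence between $W_1$ and $Z_1$ is arbitrary. Let $\varrho_i$ be independent random signs, independent of the sample. For every subset $\mathcal T$ of the unit ball,
\[
\E\sup_{t\in\mathcal T}\frac1{\sqrt n}\sum_{i=1}^n\varrho_iW_iZ_i^Tt\le CK\Big(v\,\gw(\mathcal T)+v+\big(\E W_1^2\log(e+|W_1|/v)\big)^{1/2}\Big),
\]
where $C$ is an absolute constant.
\end{theorem}

To prove it, we replace $Z_i$ by a Gaussian vector using convex domination. A transportation inequality then splits that vector into a part independent of the size of $W_i$ and a remainder of small Euclidean norm.

\section{Discussion and comparison to existing results.}\label{sec:disc}

Dalalyan and Thompson \cite{DT} showed that the $\ell_1$-penalized Huber estimator is nearly optimal for Gaussian data with corrupted responses. Thompson \cite{Th} treated model (U) with sub-Gaussian noise of known level and obtained the term $(o/n)^2\log^2(n/o)$. Theorem \ref{thm:lower} shows that this term is exact. Theorem \ref{thm:U} extends the result to unknown $\sigma$ and to every $\tau>1$. In regression without sparsity, the combined effect of the tails of the design and of dependent noise appears in \cite{ZJS,BP}. Li and Neykov \cite{LN} study minimax rates under adversarial contamination with conditional moment assumptions, which model (U) does not make.

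For model (I), the closest work is \cite{SF25}. We follow it in differencing the data and estimating the intercept last. With $o$ unknown, it gives the terms $(o/n)^{2-4/\tau}$ for $\tau>2$ and $(o/n)^2\log^2(n/o)$ for sub-Gaussian noise, as does \cite[Theorem 2.2]{MNW} in model (C). Theorem \ref{thm:I} shows that not knowing $o$ costs only a constant.

In model (C), the rate \eqref{eq:C1} is due to Sasai and Fujisawa. Their first estimator \cite{SF20} is tuned with unknown parameters of the problem. Their second \cite{SF25} calibrates the noise level iteratively. It needs an initial upper bound on that level, a number of iterations and of blocks, and comparable $L_1$ and $L_2$ norms of the noise. What is new in \eqref{eq:C1} is that one convex program suffices, with none of these requirements. The term $(o/n)^2$ was obtained by Gao \cite{Gao} with regression depth, for Gaussian noise under Huber's contamination, and by Chinot \cite{Ch} when the positions of the outliers do not depend on the data. The estimator $\check\beta$ is a relative of regression depth. The lower bound $(o/n)^2$ is known; see \cite{DGKPX}.

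There is no conflict between Theorem \ref{thm:C} and the construction behind \cite[Theorem 2.3]{MNW}. That construction multiplies part of the noise by a $\pm1$ column of the design. The resulting noise is independent of the design when this column is an intercept, but not when it is a centered Rademacher column.

Several devices are borrowed. The selection rules are instances of Lepski's method \cite{Lep}, used for Huber regression in \cite{SZF} and for an unknown contamination level in \cite{JOR}. Program \eqref{eq:sqrt} amounts to Huber's loss with a concomitant scale \cite{Owen}. For the optimality of trimmed means, see \cite{LM}. Mendelson's inequality for dependent multipliers \cite{Men} has an $L_{2+\gamma}$ norm in front of the complexity term. Theorem \ref{thm:mult} avoids this by combining van Handel's convex domination theorem \cite{vH} with Talagrand's transportation inequality \cite{Tal}.

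Two limitations remain. In model (C), our polynomial-time bound exceeds the minimax contamination term by the factor $\log(n/o)$. Also, the lower bounds use an isotropic design, so we do not claim that the dependence on $\kappa(s)$ is optimal.

\appendix
\section{Technical results.}\label{app:tech}

In the proofs of the upper bounds, a number $x\ge1$ takes the place of $\log(1/\delta)$, so that $\eps=(o+x)/n$. ``With high probability'' means with probability at least $1-Ce^{-x}$. The choice $x=\log(C/\delta)$ then gives the theorems. All events below involve only the pairs $(X_i,\xi_i)$, so the conclusions hold for every adversary.

If $\|\zeta\|_{(\tau)}\le1$, the inequalities of Markov, H\"older and Jensen give, for every $\pi\in(0,1]$ and every event $E$,
\begin{equation}\label{eq:noise}
\Pr(|\zeta|>q(\pi))\le\pi,\qquad\E|\zeta|\ind_E\le h(\Pr(E)),\qquad\E[\zeta]_{q(\pi)}^2\le v^2(\pi).
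\end{equation}
The functions $h$ and $\pi\mapsto\pi L^2(\pi)$ are increasing. For $1\le t\le1/\pi$ we have $h(t\pi)\le t\,h(\pi)$ and $\omega(t\pi)\le t\,\omega(\pi)$.

We use Talagrand's comparison theorem in the following form; see \cite[Theorem 4.1]{LMPV}. If $V_0=0$ and $\|V_t-V_{t'}\|_{\psi_2}\le\|t-t'\|_2$ on $\mathcal T\cup\{0\}$, then with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:tal}
\sup_{t\in\mathcal T}|V_t|\le C\Big(\gw(\mathcal T)+\sqrt x\,\sup_{t\in\mathcal T}\|t\|_2\Big),
\end{equation}
where $C$ is absolute. Since $\Sigma_{jj}\le1$, \cite[Lemma A.3]{MNW} gives
\begin{equation}\label{eq:width}
\gw\big(\{\Sigma^{1/2}u:\|u\|_\lambda\le1\}\big)\le\E\max_j\frac{|\Sigma^{1/2}G|_{(j)}}{\lambda_j}\le20\sqrt n .
\end{equation}

\begin{lemma}\label{lem:design}
Under Assumption \ref{ass:design}, each of the following holds with high probability. The constants depend only on $K$.
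\begin{enumerate}
\item[(i)] Fix a subset $\mathcal W$ of the unit ball of $\R^n$. For all $w\in\mathcal W$ and all $u$,
\[
|w^T(X-\E X)u|\le C\big(\sqrt n\|u\|_\lambda+(\gw(\mathcal W)+\sqrt x)\|u\|_\Sigma\big).
\]
\item[(ii)] For all $u$, all $\pi\in(0,1]$ and all sets $J$ with $|J|\le\pi n$,
\[
\frac1{n\sqrt\pi}\sum_{i\in J}|X_i^Tu|\le\Big(\frac1n\sum_{i\in J}(X_i^Tu)^2\Big)^{1/2}\le C\Big(\|u\|_\lambda+\big(\sqrt\pi L(\pi)+\sqrt{x/n}\big)\|u\|_\Sigma\Big).
\]
\item[(iii)] Fix $r,R>0$ and a function $F(\xi,z)\in[0,1]$ that is $2$-Lipschitz in $z$. For all $u$ with $\|u\|_\Sigma\le R$ and $\|u\|_\lambda\le r$,
\[
\Big|\frac1n\sum_iF(\xi_i,X_i^Tu)-\E F(\xi_1,X_1^Tu)\Big|\le C\big(r+(1+R)\sqrt{x/n}\big).
\]
\item[(iv)] Let $x\le cn$. There is a constant $c_0\in(0,1)$ such that, whenever $\|u\|_\Sigma=1$ and $|J|\le c_0n$,
\[
\frac1n\sum_{i\notin J}\big((X_i^Tu)^2\wedge1\big)\ge c_0-\|u\|_\lambda .
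\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity we may restrict to $\|u\|_\Sigma\le1$ and $\sqrt n\|u\|_\lambda\le\gw(\mathcal W)+\sqrt x$. The increments of $w^T(X-\E X)u$ then have $\psi_2$ norm at most $C(\|w-w'\|_2+\|u-u'\|_\Sigma)$. Apply \eqref{eq:tal} to the set of pairs $(w,\Sigma^{1/2}u)$ and use \eqref{eq:width}.

(ii) The first inequality is Cauchy--Schwarz. For the second, apply (i), with $x+k$ in place of $x$, to the $k$-sparse unit vectors. Their width is at most $C\sqrt{k\log(en/k)}$, and they satisfy $|w^T(\E X)u|\le\sqrt k\|u\|_\Sigma$. Take a union bound over $k$.

(iii) The centered sum divided by $\sqrt n$ has increments of $\psi_2$ norm at most $C\|u-u'\|_\Sigma$. Use \eqref{eq:tal} and \eqref{eq:width}, together with Hoeffding's inequality at $u=0$.

(iv) The claim is trivial if $\|u\|_\lambda>c_0$. By the Paley--Zygmund inequality, $\E((X_1^Tu)^2\wedge1)\ge c$. Apply (iii) with $R=1$ and $r=c_0$ small enough. The full average is then at least $2c_0$, and the indices in $J$ contribute at most $c_0$.
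\end{proof}

When $x\le cn$, parts (ii) and (iv) imply that
\begin{equation}\label{eq:N}
c\,(\|u\|_\Sigma+\|u\|_\lambda)\le N(u)\le C(\|u\|_\Sigma+\|u\|_\lambda)\quad\text{for all }u.
\end{equation}

\begin{lemma}\label{lem:slope}
For every $\Delta\in\R^p$, $\ \|\beta^*\|_\lambda-\|\beta^*+\Delta\|_\lambda\le3\sqrt d\,\|\Delta\|_\Sigma-\|\Delta\|_\lambda/2$.
\end{lemma}

\begin{proof}
Let $\Lambda^2=\sum_{j\le s}\lambda_j^2\le2s\log(ep/s)/n$. By \cite[Lemma A.1]{BLT}, the left side is at most $2\Lambda\|\Delta\|_2-\|\Delta\|_\lambda$. Either $2\Lambda\|\Delta\|_2\le\|\Delta\|_\lambda/2$, or Assumption \ref{ass:design} gives $\|\Delta\|_2\le\|\Delta\|_\Sigma/\sqrt{\kappa(s)}$.
\end{proof}

For any of our Slope-penalized minimizers $\wh\beta$ we write
\begin{equation}\label{eq:buz}
\Delta=\wh\beta-\beta^*,\qquad b=\|\Delta\|_\Sigma,\qquad u=\Delta/b,\qquad z_i=X_i^Tu .
\end{equation}
We may assume $b>0$. Indeed, if $b=0$, then almost surely $X\Delta=0$. Hence $\|\wh\beta\|_\lambda\le\|\beta^*\|_\lambda$, and Lemma \ref{lem:slope} forces $\Delta=0$.

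The next lemma is due to van Handel \cite{vH}, who builds on a tensorization argument of J.~Liu. We include the short proof.

\begin{lemma}\label{lem:convex}
Let $Z\in\R^p$ be centered, with $\|Z^Tt\|_{\psi_2}\le\|t\|_2$ for all $t$. Then $Z$ can be coupled with a standard normal vector $G$ so that $Z=C\,\E(G\mid Z)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
By Strassen's theorem \cite{Str}, such a coupling exists if $\E f(Z)\le\E f(CG)$ for all convex $f$. By monotone convergence it is enough to take $f(z)=\max_{k\le m}(a_k^Tz+b_k)$. For independent copies $Z_1,\ldots,Z_l$,
\[
\sum_{i\le l}f(Z_i)=\max_{(k_1,\ldots,k_l)}\sum_{i\le l}(a_{k_i}^TZ_i+b_{k_i}).
\]
The sequences $(k_i)$ fall into at most $(l+1)^m$ orbits under permutations. On an orbit $\mathcal O$, the sum $\sum_ib_{k_i}$ is a constant $b_{\mathcal O}$. Apply \eqref{eq:tal} to each set $\mathcal T_{\mathcal O}=\{(a_{k_1},\ldots,a_{k_l}):(k_i)\in\mathcal O\}$, whose radius is $O(\sqrt l)$. A union bound and integration give
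\[
l\,\E f(Z)\le\max_{\mathcal O}\big(C\gw(\mathcal T_{\mathcal O})+b_{\mathcal O}\big)+O(\sqrt{l\log l})\le l\,\E f(CG)+O(\sqrt{l\log l}).
\]
Let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We may take $K=1$. Multiplying each $Z_i$ by a further independent sign does not change the left side, so we may assume $Z_i$ is centered. Let $\overline W_i$ be the smallest of the numbers $v2^k$, $k\ge0$, that is at least $|W_i|$. Then $\overline W_i\le v\vee2|W_i|$ and $\E\overline W_i^2\le5v^2$. By the contraction principle, the left side does not decrease when $W_i$ is replaced by $\overline W_i$.

Draw $G_i$ from the conditional law given $Z_i$ provided by Lemma \ref{lem:convex}, conditionally independently of everything else. Then $Z_i=C\,\E(G_i\mid Z_i,W_i)$. By Jensen's inequality we may replace $Z_i$ by $CG_i$.

Let $p_k=\Pr(\overline W_1=v2^k)$. Given $\overline W_i=v2^k$, the law of $G_i$ has density at most $1/p_k$ with respect to $N(0,I_p)$, so its relative entropy is at most $\log(1/p_k)$. Talagrand's inequality \cite{Tal} bounds the squared $2$-Wasserstein distance to $N(0,I_p)$ by twice the relative entropy. We can therefore write $G_i=G_i'+R_i$, where $G_i'$ is standard normal and independent of $\overline W_i$, and
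\[
\E\big(\|R_i\|_2^2\mid\overline W_i=v2^k\big)\le2\log(1/p_k).
\]
This is done independently over $i$ and independently of the signs. For the first part,
\[
\E\sup_{t\in\mathcal T}\frac1{\sqrt n}\sum_i\varrho_i\overline W_i\langle G_i',t\rangle=\gw(\mathcal T)\,\E\Big(\frac1n\sum_i\overline W_i^2\Big)^{1/2}\le\sqrt5\,v\,\gw(\mathcal T).
\]
The supremum of the second part is at most a Euclidean norm. Since $p_k\log(1/p_k)\le p_k\,k\log8+8^{-k}$,
\[
\E\Big\|\frac1{\sqrt n}\sum_i\varrho_i\overline W_iR_i\Big\|_2^2\le2v^2\sum_{k\ge0}4^kp_k\log\frac1{p_k}\le C\,\E W_1^2\log(e+|W_1|/v)+4v^2.\qedhere
\]
\end{proof}

In the next lemma, $q,L,\omega,v$ are evaluated at $\pi$.

\begin{lemma}\label{lem:score}
Let Assumption \ref{ass:design} hold, and let $(X_i,\zeta_i)$ be i.i.d.\ with $\|\zeta_1\|_{(\tau)}\le1$ and $\E\,\zeta_1X_1=0$. Let $\pi\in(0,1]$ satisfy $x_\pi:=n(\pi\wedge\omega^2/v^2)\ge1$, and put $W_i=[\zeta_i]_q$. With probability at least $1-Ce^{-x_\pi}$,
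\[
\Big|\frac1n\sum_iW_iX_i^Tu\Big|\le C\big(v\|u\|_\lambda+\omega\|u\|_\Sigma\big)\quad\text{for all }u.
\]
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove the bound $C\omega$ on $U=\{u:\|u\|_\Sigma\le1,\ \|u\|_\lambda\le\omega/v\}$. Put $z_i=X_i^Tu$ and $M=C_2L$, where $C_2\ge K$ is a large constant. The average $\frac1n\sum_iW_iz_i$ is the sum of
\[
S_1=\E W_1[z_1]_M,\qquad S_2=\frac1n\sum_iW_i(z_i-[z_i]_M),\qquad S_3=\frac1n\sum_iW_i[z_i]_M-S_1 .
\]

\emph{The bias $S_1$.} For $t\geq0$ we have $\Pr(|z_1|>KL+t)\le\pi e^{-t^2/K^2}$. Also $h(\gamma\pi)\le C\gamma^ch(\pi)$ for $\gamma\le1$. Using $\E\,\zeta_1z_1=0$ and \eqref{eq:noise},
\begin{align*}
|S_1|&\le\int_0^\infty\E|\zeta_1|\ind\{|\zeta_1|>q,\ |z_1|>t\}\,dt+q\,\E(|z_1|-M)_+\\
&\le KL\,h(\pi)+\int_0^\infty h(\pi e^{-t^2/K^2})\,dt+Cq\pi\le C\omega .
\end{align*}

\emph{The large coordinates $S_2$.} By Bernstein's inequality, $\frac1n\sum_iW_i^2\le2v^2+Cq^2x_\pi/n\le Cv^2$ with the required probability. Let $\gamma$ be the fraction of indices with $|z_i|>M$, and let $Q^2=\frac1n\sum_iz_i^2\ind\{|z_i|>M\}$. We may assume $\gamma>0$. Lemma \ref{lem:design}(ii) with $x=x_\pi$ gives
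\[
M\sqrt\gamma\le Q\le C\big(\omega/v+\sqrt\gamma\,L(\gamma)\big).
\]
If $\gamma\ge\pi^2$, then $L(\gamma)\le\sqrt2L$, so $C\sqrt\gamma L(\gamma)\le Q/2$ for $C_2$ large. If $\gamma<\pi^2$, then $\sqrt\gamma L(\gamma)\le\sqrt2\,\pi L\le\sqrt2\,\omega/v$, because $v\le q$. In both cases $Q\le C\omega/v$, and Cauchy--Schwarz gives $|S_2|\le C\omega$.

\emph{The bounded process $S_3$.} Let $V=\sup_U\E W_1^2[z_1]_M^2$. By Bousquet's inequality \cite[Theorem 12.5]{BLM}, with probability at least $1-e^{-x_\pi}$,
\[
\sup_U|S_3|\le2\,\E\sup_U|S_3|+C\sqrt{Vx_\pi/n}+CqMx_\pi/n .
\]
The last term is at most $C\omega$. Write $X_i=\Sigma^{1/2}Z_i$, using the pseudo-inverse if $\Sigma$ is singular. Symmetrization, contraction, Theorem \ref{thm:mult} for $\mathcal T=\Sigma^{1/2}U$, and \eqref{eq:width} give
\[
\E\sup_U|S_3|\le C\omega+C\sqrt{V'/n},\qquad V'=v^2+\E W_1^2\log(e+|W_1|/v).
\]
As $x_\pi\ge1$, it remains to check that $(V+V')x_\pi/n\le C\omega^2$. If $\tau>2$, then $v=1$, $V+V'\le C$ by H\"older's inequality, and $x_\pi/n\le\omega^2$. If $\tau\le2$, then $v=\sqrt\pi q$, so $V+V'\le Cv^2L^2$, and $v^2L^2x_\pi/n\le v^2L^2\pi=\omega^2$.
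\end{proof}

Fix a constant $\gamma_0\in(0,c_0]$, to be chosen in the next proof, and let $M_0=4/\gamma_0$. If $\E|\xi_1|\le1$ and $\eps\le c$, the inequalities of Markov and Hoeffding show that with high probability
\begin{equation}\label{eq:J0}
|J_0|\le\gamma_0n,\qquad\text{where }J_0=O\cup\{i:|\xi_i|>M_0\}.
\end{equation}

\begin{lemma}\label{lem:scale}
Under the conditions of Theorem \ref{thm:U}, $\sigma\le\wh\sigma\le C\sigma$ with high probability.
\end{lemma}

\begin{proof}
It suffices to prove this before the rounding, and then we may take $\sigma=1$. Use the notation \eqref{eq:buz} for $\wt\beta$. Comparing the criterion at $\wt\beta$ and at $\beta^*$, and using Lemma \ref{lem:slope}, we get
\[
\frac bn\sum_{i\notin J_0}|z_i|-2M_0-\frac bn\sum_{i\in J_0}|z_i|\le Ab\big(3\sqrt d-\|u\|_\lambda/2\big).
\]
By Lemma \ref{lem:design}(iv), $\frac1n\sum_{i\notin J_0}|z_i|\ge c_0-\|u\|_\lambda$. By part (ii), $\frac1n\sum_{i\in J_0}|z_i|\le C\|u\|_\lambda+c_0/4$ if $\gamma_0$ is small. For $A$ large and $3A\sqrt d\le c_0/4$, it follows that
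\begin{equation}\label{eq:pilot}
\|\Delta\|_\Sigma\le R:=4M_0/c_0,\qquad\|\Delta\|_\lambda\le8M_0/A .
\end{equation}
Note that $R$ and $M_0$ do not depend on $A$.

Next we show that a linear function cannot cancel most of the noise. Fix $f\in\R^p$ with $\|f\|_\Sigma\le R$ and put $V=\xi_1-X_1^Tf$. Let $\nu=\tau\wedge2$ and $\nu'=(1+\nu)/2$. By H\"older's inequality,
\[
\|f\|_\Sigma^2=-\E\,VX_1^Tf\le C\|V\|_{(\nu')}\|f\|_\Sigma .
\]
Hence $1/a\le\E|\xi_1|\le\E|V|+\|f\|_\Sigma\le C\|V\|_{(\nu')}$. On the other hand $\|V\|_{(\nu)}\le1+R$, so with $m=\E(|V|\wedge1)$,
\[
\E|V|^{\nu'}\le m+(1+R)^{\nu'}m^{1-\nu'/\nu}.
\]
Therefore $m\ge4c_1$ for a constant $c_1>0$ that does not depend on $f$ or $A$. This defines $c_1$.

Now take $A$ large. By \eqref{eq:pilot} and Lemma \ref{lem:design}(iii), $\frac1n\sum_i(|\xi_i-X_i^T\Delta|\wedge1)\ge3c_1$. So at least $2c_1n$ of these terms are at least $c_1$. Since $o\le c_1n/4$, we get $|Y-X\wt\beta|_{(\lceil c_1n\rceil)}\ge c_1$.

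For the upper bound, with high probability at most $c_1n/4$ indices have $|\xi_i|>8/c_1$. By \eqref{eq:N} and \eqref{eq:pilot}, at most $c_1n/4$ indices have $|X_i^T\Delta|>C$. Thus fewer than $c_1n$ residuals exceed $C+8/c_1$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $\E\xi_1=0$, $\|\xi_1\|_{(\tau)}\le1$ and $\eps\le1/20$. With high probability, every $\xi'\in\R^n$ that differs from $(\xi_1,\ldots,\xi_n)$ in at most $o$ coordinates satisfies
\[
|M_k(\xi')|\le C\big(\sqrt{x/n}+h(k/n)\big)\quad\text{for all }5\eps n\le k\le n/4 .
\]
\end{lemma}

\begin{proof}
Let $W_i=[\xi_i]_{q(\eps)}$. Put $\Psi(t)=|t|^\tau$, or $\Psi(t)=e^{t^2}$ if $\tau=\infty$. Then $\E\Psi(W_i)\le e$ and $\Psi(W_i)\le e/\eps$. Since $x\le\eps n$, \eqref{eq:noise} and the Chernoff and Bernstein bounds show that with high probability
\[
\#\{i:W_i\ne\xi_i\}\le4\eps n,\qquad\Big|\frac1n\sum_iW_i\Big|\le C\big(\sqrt{x/n}+h(\eps)\big),\qquad\frac1n\sum_i\Psi(W_i)\le C .
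\]
By Jensen's inequality, the last bound gives $\frac1n\sum_{i\in J}|W_i|\le Ch(|J|/n)$ for every $J$.

The vectors $\xi'$ and $W$ differ in at most $k$ coordinates. So for $k<i\le n-k$, the $i$-th smallest entry of $\xi'$ lies between the $(i-k)$-th and the $(i+k)$-th smallest entries of $W$. Hence $(n-2k)M_k(\xi')$ lies between two sums of $n-2k$ entries of $W$. Each of these sums is at most $|\sum_iW_i|+Cn\,h(2k/n)$ in absolute value.
\end{proof}

\section{Proofs of the main results.}\label{app:main}

\subsection{Proof of Theorem \ref{thm:lower} and Remark \ref{rem:adapt}.}

Let $g,g_1,\ldots,g_n$ be i.i.d.\ standard normal variables, independent of the design. By scaling we may take $\sigma=2\|g\|_{(\tau)}$, and we set $a_0=\sigma/\E|g|$. If $V$ is independent of $g$ and $\|V\|_{(\tau)}\le\|g\|_{(\tau)}$, then the noise $\sigma\xi=g+V$ satisfies Assumption \ref{ass:noise}, because $\E|g+V|\ge\E|g|$. The \emph{null instance} has clean responses $g_i$ and zero parameters.

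It is enough to obtain each term of the rates separately. We use the following principle. Suppose two instances can be coupled so that the observed data coincide with probability greater than $2\delta$. Then in one of them, with probability greater than $\delta$, the error is at least half the distance between the parameters.

\emph{Spiked instances.} For $\pi\le1/2$ let $y_i=g_i+TB_i$, where $T=c\,q(\pi)$ and $B_i$ is Bernoulli with mean $\pi$.
\begin{itemize}
\item In model (I), take $B_i$ independent of everything else, as in \cite{MNW}. Then $\beta^*=0$, $m^*=T\pi=c\,h(\pi)$ and $V=T(B_i-\pi)$.
\item In model (U), take $B_i=\ind\{X_i^Tu>l\}$, where $u$ is an $s$-sparse unit vector and $\Pr(g>l)=\pi$. Let $\varphi$ be the normal density, and put $\beta^*=\E\,y_iX_i=T\varphi(l)u$ and $V=TB_i-X_i^T\beta^*$. The noise is then uncorrelated with $X_i$. By Mills' ratio $\varphi(l)\asymp\pi L(\pi)$, so $\|\beta^*\|_2\asymp\omega(\pi)$.
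\end{itemize}
In both cases $\|q(\pi)B_i\|_{(\tau)}\le2$, so $\|V\|_{(\tau)}\le\|g\|_{(\tau)}$ when $c$ is small.

\emph{The terms $\omega^2(\eps)$ and $h^2(\eps)$.} For $o\ge1$ take $\pi=o/(2n)$. With probability at least $1/2$ we have $\sum_iB_i\le o$, and then the adversary can turn the null data into the spiked data. Next take $\pi=\log(1/\delta)/(4n)$. The two samples now coincide without any corruption with probability $(1-\pi)^n\ge\sqrt\delta>2\delta$. The larger of these two levels lies in $[\eps/8,\eps]$, which gives both terms.

\emph{The terms $(o/n)^2$ and $\log(1/\delta)/n$.} Compare the null instance with $y_i=bX_{i1}+g_i$. Given $X_i$, the two laws of $y_i$ are within total variation distance $b|X_{i1}|$. For $b=o/(2n)$, they can thus be coupled so that at most $o$ responses differ with probability at least $1/2$. For $b^2=\log(1/\delta)/(2n)$, the Kullback--Leibler divergence between the samples is $\log(1/\delta)/4$. By the Bretagnolle--Huber inequality they can be coupled to coincide with probability at least $\delta^{1/4}/2>2\delta$.

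\emph{The terms in $d$.} If $s\log(ep/s)\le C$, these are dominated by the terms above. Otherwise take a $c$-separated set $\mathcal U$ of $s$-sparse unit vectors with $\log|\mathcal U|\ge c\,s\log(ep/s)=c\,nd$. The instances $y_i=bX_i^Tu+g_i$, $u\in\mathcal U$, have divergence $nb^2/2$ from the null instance. Fano's inequality with $b^2=c\,d$ gives the term $d$, with probability at least $1/2$.

For model (U) and $\tau<2$, use the spiked instances with $u\in\mathcal U$. Compare them with the law in which $B_i$ is independent of $X_i$. The divergence is at most $n$ times the entropy of $B_1$, hence at most $n\pi\log(e/\pi)$. So Fano's inequality applies with $\pi=c\,d/\log(1/d)$. It gives the term $\omega^2(\pi)\asymp d^{\,2-2/\tau}\log^{2/\tau-1}(1/d)$. This proves the theorem.

For the remark, take $\pi=o/(2n)$ and note that the spiked instance has no outliers. For large $n$, the estimator is therefore within $T\varphi(l)/2$ of $T\varphi(l)u$ on that instance, with probability at least $7/8$. On the corrupted null instance its error is then at least $T\varphi(l)/2$, with probability at least $3/8$. If no lower bound on $\E|\xi_1|$ is required, every $T\ge1$ is allowed, with $\sigma\le CT$, and the same argument applies uniformly in $T$. In model (I), replace $\varphi(l)$ by $\pi$. \qed

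\subsection{Proof of Theorem \ref{thm:U}.}

The constants $A$, $\pi_1$, $B$ and $c$ are chosen in this order. We take $\pi_1\le1/2$ so small that $q(\pi_1)\ge2M_0$ and that $\omega(\pi)$ and $x_\pi/\pi$ are non-decreasing on $(0,\pi_1]$.

\emph{Admissible levels.} Call $\pi\le\pi_1$ admissible if
\[
\pi\ge\eps\qquad\text{and}\qquad\omega^2(\pi)/v^2(\pi)\ge d\vee(x/n).
\]
The ratio $\omega^2/v^2$ equals $\omega^2$ for $\tau\ge2$ and $\pi\log(e/\pi)$ for $\tau\le2$. It is continuous and increasing, so for $c$ small the admissible levels form an interval $[\pi_*,\pi_1]$. If $\tau\ge2$, then $\omega^2(\pi_*)=\omega^2(\eps)\vee d\vee(x/n)$. If $\tau<2$, then $\pi_*\asymp\eps\vee(d/\log(1/d))$. In both cases $\omega^2(\pi_*)$ is at most a constant times the bracket in \eqref{eq:U}. Let $\pi^\circ$ be the smallest admissible element of $\Pi$. Since $\pi_*\ge1/n$, we have $\pi^\circ\le2\pi_*$.

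\emph{The event.} By Lemma \ref{lem:scale}, with high probability $\wh\sigma$ is one of the boundedly many powers of two $\bar\sigma\in[\sigma,C\sigma]$. Apply Lemma \ref{lem:score} to $\zeta_i=\sigma\xi_i/\bar\sigma$, for each such $\bar\sigma$ and each $\pi=2^k\pi^\circ\in\Pi$ with $k\ge0$. Since $x_\pi\ge2^kx$, the failure probabilities add up to at most $Ce^{-x}$. We also assume \eqref{eq:J0} and parts (ii) and (iv) of Lemma \ref{lem:design}.

\emph{One admissible level.} Fix an admissible $\pi\in\Pi$ and divide the responses and coefficients by $\wh\sigma$. Use the notation \eqref{eq:buz} for $\wh\beta_\pi$, and put
\[
w_i=[y_i-X_i^T\wh\beta_\pi]_q,\qquad W_i=[\zeta_i]_q .
\]
The optimality condition for \eqref{eq:huber} says that $X^Tw/n$ is a subgradient of $Av\|\cdot\|_\lambda$ at $\wh\beta_\pi$. With Lemma \ref{lem:slope} and $v\sqrt d\le\omega$, this gives
\begin{equation}\label{eq:kkt}
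-\frac1n\sum_iw_iz_i\le Av\big(3\sqrt d-\|u\|_\lambda/2\big)\le3A\omega-Av\|u\|_\lambda/2 .
\end{equation}
For $i\notin O$ we have $w_i=[\zeta_i-bz_i]_q$, so $(W_i-w_i)z_i\ge0$. For $i\notin J_0$ we also have $|\zeta_i|\le q/2$ and $q\ge2$, so
\[
(W_i-w_i)z_i\ge(bz_i^2)\wedge|z_i|\ge(b\wedge1)(z_i^2\wedge1).
\]
Since $o+x\le\pi n$ and $\sqrt\pi q\le v$, Lemma \ref{lem:design}(ii) bounds the effect of the outliers:
\[
\frac1n\sum_{i\in O}|W_i-w_i|\,|z_i|\le\frac{2q}n\sum_{i\in O}|z_i|\le C(v\|u\|_\lambda+\omega).
\]
Combining these facts with \eqref{eq:kkt}, Lemma \ref{lem:score} and Lemma \ref{lem:design}(iv), we obtain
\[
(b\wedge1)(c_0-\|u\|_\lambda)\le\frac1n\sum_{i\notin O}(W_i-w_i)z_i\le C_3(v\|u\|_\lambda+\omega)+3A\omega-Av\|u\|_\lambda/2,
\]
where $C_3$ does not depend on $A$ or $\pi_1$. Take $A\ge2C_3+4$. As $v\geq1$,
\[
c_0(b\wedge1)+\|u\|_\lambda\le(C_3+3A)\,\omega .
\]
For $\pi_1$ small the right side is less than $c_0$, so $b\le C\omega$ and $\|\Delta\|_\lambda\le b$. Returning to the original scale and using \eqref{eq:N},
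\begin{equation}\label{eq:level}
N(\wh\beta_\pi-\beta^*)\le C_4\,\wh\sigma\,\omega(\pi)\quad\text{for every admissible }\pi\in\Pi .
\end{equation}

\emph{Selection.} Let $B=2C_4$. By \eqref{eq:level}, the level $\pi^\circ$ satisfies \eqref{eq:lepski}. The selected level is therefore at most $\pi^\circ$, and \eqref{eq:lepski} holds for it with $\pi'=\pi^\circ$. Hence
\[
N(\wh\beta_{\rm U}-\beta^*)\le3C_4\,\wh\sigma\,\omega(\pi^\circ)\le C\sigma\,\omega(\pi_*),
\]
and \eqref{eq:N} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:C}.}

Put $\zeta_i=\sigma\xi_i$, $\alpha=c_0/8$ and $\eta=\sqrt d+\sqrt{x/n}+(o/n)L(o/n)$, the last term being $0$ for $o=0$.

\emph{The convex estimator.} For $r=Y-X\beta$, the minimum over $\theta$ of the first two terms of \eqref{eq:sqrt} equals, by duality,
\[
\max\big\{w^Tr/n:\ \|w\|_\infty\le1,\ \|w\|_2^2\le\alpha n\big\}.
\]
So for $r=Y-X\wh\beta_{\rm C}$ there is a maximizer $w$ such that $X^Tw/n$ is a subgradient of $A\|\cdot\|_\lambda$ at $\wh\beta_{\rm C}$. In the notation \eqref{eq:buz}, Lemma \ref{lem:slope} gives
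\[
-\frac1n\sum_iw_iz_i\le A\big(3\sqrt d-\|u\|_\lambda/2\big).
\]
The constraint on $\|w\|_2^2$ has a Lagrange multiplier $t\ge0$. If $t>0$, then $w_i=[r_i/t]_1$ and $\|w\|_2^2=\alpha n$, and we set $W_i=[\zeta_i/t]_1$. If $t=0$, then $w_i=\sign(r_i)$ whenever $r_i\ne0$, and we set $W_i=\sign(\zeta_i)$.

Condition on the noise and number the observations so that $|\zeta_1|\ge\dots\ge|\zeta_n|$. Whatever the value of $t$, the vector $W$ is a convex combination of the vectors $(\sign(\zeta_i)\ind\{i\le k\})_{i\le n}$, $0\le k\le n$. After division by $\sqrt n$, these form a set of Gaussian width at most $2$, by Doob's inequality. The design is centered and independent of the noise, so Lemma \ref{lem:design}(i) gives, with high probability,
\[
\frac1n\sum_iW_iz_i\le C\big(\|u\|_\lambda+\sqrt{x/n}\big).
\]
For $i\notin O$ we have $r_i=\zeta_i-bz_i$, so $(W_i-w_i)z_i\ge0$. If in addition $|w_i|\le1/2$, then
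\[
(W_i-w_i)z_i\ge\tfrac12\big((b/t)\wedge1\big)(z_i^2\wedge1),
\]
where $b/0=\infty$. This applies to all but $o+4\alpha n\le c_0n$ indices. By Lemma \ref{lem:design}(ii), the indices in $O$ contribute at most $\frac2n\sum_{i\in O}|z_i|\le C(\|u\|_\lambda+\eta)$. Together with Lemma \ref{lem:design}(iv), these bounds give
\[
\tfrac12\big((b/t)\wedge1\big)(c_0-\|u\|_\lambda)\le C(\|u\|_\lambda+\eta)+3A\eta-A\|u\|_\lambda/2 .
\]
For $A$ large, this yields $((b/t)\wedge1)+\|u\|_\lambda\le C\eta<1$. Hence $t>0$, $b\le C\eta t$ and
\begin{equation}\label{eq:cone}
\|\Delta\|_\lambda\le\|\Delta\|_\Sigma .
\end{equation}
It remains to bound $t$. By Hoeffding's inequality, with high probability at most $\alpha n/4$ indices have $|\zeta_i|>\sigma_0$. Using \eqref{eq:N},
\[
\alpha=\frac{\|w\|_2^2}n\le\frac on+\frac\alpha4+\frac{2\sigma_0^2}{t^2}+\frac{2b^2}{t^2}\cdot\frac1n\sum_iz_i^2\le\frac on+\frac\alpha4+\frac{2\sigma_0^2}{t^2}+C\eta^2 .
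\]
For $c$ small we get $t\le2\sigma_0/\sqrt\alpha$, which proves \eqref{eq:C1}.

\emph{The exhaustive estimator.} For $u,u'$ supported on a fixed set of size $k\ge1$, the events $\{X_i^Tu>0\}$ and $\{\zeta_i-X_i^Tu'\le t\}$ are half-spaces in $\R^{k+1}$. Together with their pairwise intersections they form a class of VC dimension at most $Ck$. With probability at least $1-e^{-y}$, empirical probabilities over such a class are uniformly within $C\sqrt{(k+y)/n}$ of the true ones. Take $y=x+2k\log(ep/k)$ and a union bound over the supports and over $k$. With high probability, all empirical covariances of these indicators are then within $B(\phi(k)+\sqrt{x/n})$ of the true ones, where $B$ is absolute. The outliers change any empirical covariance by at most $o/n$.

By independence, $D(\beta^*)\le o/n+B\sqrt{x/n}$. Let $\Delta=\check\beta-\beta^*$, assume $b=\|\Delta\|_\Sigma>0$, and put $Z=X_1^T\Delta/b$. Regarding $\Delta$ as fixed, define
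\[
\Gamma=\sup_t\mathrm{Cov}\big(\ind\{Z>0\},\ind\{\zeta_1\le t+bZ\}\big).
\]
The choice $u=\Delta$ gives $D(\check\beta)\ge\Gamma-o/n-B\sqrt{x/n}-2B\phi(\|\Delta\|_0)$. The function $\phi$ is increasing and subadditive on $[0,p]$, so $\phi(\|\Delta\|_0)\le\phi(\|\check\beta\|_0)+\phi(s)$. By the definition of $\check\beta$,
\begin{equation}\label{eq:Gamma}
\Gamma\le2o/n+2B\sqrt{x/n}+4B\phi(s).
\end{equation}
Let $F$ be the distribution function of $\zeta_1$ and $Z'$ an independent copy of $Z$. The covariance in the definition of $\Gamma$ equals
\[
\E\,\ind\{Z>0\ge Z'\}\big(F(t+bZ)-F(t+bZ')\big)\ge\Pr(Z>c)\Pr(Z\le0)\big(F(t+cb)-F(t)\big).
\]
The variable $Z$ is centered and sub-Gaussian with variance one, so $\E Z_+=\E Z_-\ge c$. By the Paley--Zygmund inequality both probabilities are bounded below, for a small enough $c$. The interval $[-\sigma_0,\sigma_0]$ has mass at least $1/2$ and is covered by at most $1+2\sigma_0/(cb)$ intervals of the form $(t,t+cb]$. Hence $\Gamma\ge c\,(1\wedge(b/\sigma_0))$. Since the right side of \eqref{eq:Gamma} is small, \eqref{eq:C2} follows. \qed

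\subsection{Proof of Theorem \ref{thm:I}.}

The differenced sample has $\lfloor n/2\rfloor$ observations and at most $o$ outliers. It follows both model (C) and model (U), with the same $\beta^*$ and $\Sigma$. By Jensen's inequality $\E|\xi_2-\xi_1|\ge\E|\xi_1|$, so Assumptions \ref{ass:design} and \ref{ass:noise} hold for it with $(\sqrt2K,\sqrt2\sigma,2a)$ in place of $(K,\sigma,a)$.

Let $\Delta=\wh\beta_{\rm I}-\beta^*$ and let $\eta$ be as in the previous proof. By Lemma \ref{lem:scale}, \eqref{eq:C1} and \eqref{eq:cone}, with high probability
\[
\sigma\le\wh\sigma\le C\sigma,\qquad\|\Delta\|_\Sigma+\|\Delta\|_\lambda\le C\sigma\eta .
\]
Applying \eqref{eq:N} to the original design gives $\|X\Delta\|_1/n\le C\sigma\eta$.

The residuals are $r_i=m^*+\sigma\xi_i'-X_i^T\Delta$, where $\xi_i'=\xi_i$ for $i\notin O$. Sorting does not increase $\ell_1$ distances, so $M_k$ is $(2/n)$-Lipschitz in $\ell_1$ for $k\le n/4$. Lemma \ref{lem:trim} therefore gives
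\[
|M_k(r)-m^*|\le C\sigma\big(\eta+h(k/n)\big)\quad\text{for }5\eps n\le k\le n/4 .
\]
Let $k^\circ$ be the smallest integer $k\ge5\eps n$ with $h(k/n)\ge\eta$. For $c$ small we have $k^\circ\le n/4$, and by minimality $h(k^\circ/n)\le6h(\eps)+2\eta$. For $k^\circ\le k\le n/4$, the last display is at most $C_5\sigma h(k/n)$. So $k^\circ$ satisfies \eqref{eq:lepski2} with $B=2C_5$, and the selected $k$ is at most $k^\circ$. Using \eqref{eq:lepski2} with $k'=k^\circ$,
\[
|\wh m-m^*|\le C\sigma\,h(k^\circ/n)\le C\sigma\big(h(\eps)+\eta\big).
\]
Finally $(o/n)L(o/n)\le Ch(\eps)$, so $\eta\le\sqrt d+\sqrt{x/n}+Ch(\eps)$. This proves \eqref{eq:I}. \qed

\end{document}
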